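\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Mo}{M}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
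\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fr}{\mathfrak{r}}

\title{Torus actions on convex varieties in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Campana--Peternell conjecture over an algebraically closed field of any
characteristic. We prove that a smooth projective variety whose rational curves are all
free is a flag variety as soon as it admits a torus action with finitely many fixed
points. This settles the conjecture for spherical varieties in positive characteristic.
We also prove it for torus actions of complexity at most two, and we show that the
automorphism group of a counterexample of minimal dimension has rank at most one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
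\tableofcontents

\section{Introduction}\label{sec:intro}

Since Mori's characterization of the projective space by the ampleness of its tangent
bundle (\textit{cf.}~\cite{Mori}), positivity of the tangent bundle has been expected to
force a projective variety to have many automorphisms. The main instance of this
expectation is the conjecture of Campana and Peternell (see \cite{CP}): A Fano manifold
with nef tangent bundle is a flag variety $G/P$. Pandharipande asked the same question
for rationally connected varieties that are {\em convex}, that is, whose rational curves
are all free (see \cite{Pan}).

Over the complex numbers, several cases were settled by means of group actions: toric
varieties by Fujino and Sato \cite{FS}, horospherical varieties by Q.~Li \cite{Li}, and
varieties of Picard number one carrying an equalized $\mathbb{C}^*$-action with isolated
extremal fixed points by Occhetta and Sol\'a Conde \cite{OS}. Very recently, Jiang and
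J.~Li have announced a solution of both problems for complex varieties (see \cite{JL}).
Their proof makes essential use of Hodge theory and of the theory of minimal rational
curves in characteristic zero.

Mori's theorem, however, holds over every algebraically closed field, and the conjecture
has been studied in positive characteristic as well. There, much less is known. It holds
\begin{itemize}[leftmargin=25pt]
\item in dimension at most three, by Watanabe \cite{Wat};
\item for fourfolds of Picard number greater than one, by Takahashi and Watanabe
\cite{TW};
\item for varieties whose Frobenius morphism lifts modulo $p^2$, by Kanemitsu and
Watanabe \cite{KW}.
\end{itemize}
The last case includes toric varieties, and the only flag varieties that occur in it are
products of projective spaces. Besides the absence of Hodge theory and of Kodaira
vanishing, one faces two difficulties. A vector field need not be tangent to a family of
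automorphisms, and a homogeneous Fano variety need not be a flag variety (see
Example~\ref{ex:unsep}).

In this paper we deal with varieties endowed with a torus action, with no restriction on
the dimension, the Picard number, the isotropy groups, or the characteristic. Our first
result is the following characterization of flag varieties (see
Section~\ref{ssec:finite}).

\begin{theorem}\label{thm:main1}
Let $X$ be a smooth projective variety over an algebraically closed field, and let $T$ be
a torus acting on $X$ with finitely many fixed points. The following are equivalent:
\begin{enumerate}[(1)]
\item $X$ is a flag variety.
\item $T_X$ is nef.
\item $X$ is convex.
\item Every irreducible $T$-invariant curve in $X$ is a free rational curve.
\end{enumerate}
\end{theorem}

In particular, a smooth projective spherical variety with nef tangent bundle is a flag
variety (see Corollary~\ref{cor:spherical}). We obtain Theorem~\ref{thm:main1} from a
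statement that allows fixed-point components of positive dimension.

\begin{theorem}\label{thm:main2}
Let $X$ be a convex variety over an algebraically closed field, endowed with the action
of a torus. Assume that every fixed-point component is a flag variety with globally
generated normal bundle. Then $X$ is a flag variety.
\end{theorem}

For Fano varieties with nef tangent bundle, this assumption can be checked by induction
on the dimension. Recall that the {\em complexity} of a faithful action of a torus $T$ on
$X$ is $\dim X-\dim T$. We prove the following (see Theorem~\ref{thm:complexity} for a
more precise statement).

\begin{theorem}\label{thm:main3}
Let $X$ be a smooth Fano variety with nef tangent bundle over an algebraically closed
field $k$ of positive characteristic. Then $X$ is a flag variety in each of the following
cases:
\begin{enumerate}[(1)]
\item $X$ admits a torus action of complexity at most two.
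\item $\Gm^2$ acts faithfully on $X$, and the Campana--Peternell conjecture holds over
$k$ in dimension smaller than $\dim X$.
\end{enumerate}
\end{theorem}

We do not prove the whole conjecture in positive characteristic;
Theorem~\ref{thm:main3} reduces it to varieties whose automorphism group has rank at most
one. In characteristic zero, Theorems~\ref{thm:main1} and~\ref{thm:main2} also follow
from \cite{JL}, which we do not use.

The proof constructs vector fields one weight at a time, by decreasing length of the
weight. For a weight that is extremal with respect to a cocharacter, the obstructions to
extending a vector field across the Bia{\l}ynicki-Birula cells vanish. The key point is
that convexity allows us to go one step further: Along an orbit closure, a section whose
degree is one less than the maximum is determined by its initial value, up to a multiple
of a section of maximal degree. If the latter is unique, we may remove this ambiguity by
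varying the orbit (see Proposition~\ref{prop:extension}). The cocharacters for which this
uniqueness holds are the coroots of the vector fields constructed at the previous steps.

The computation of the weights in local cohomology is standard (see
\cite{Kempf,Tel,HL}). The idea of recognizing extremal weights as roots of the
automorphism group has been used for contact manifolds by Buczy\'nski, Wi\'sniewski, and
Weber (see \cite{BWW}).

\section{Background material}\label{sec:background}

We work over an algebraically closed field $k$ of arbitrary characteristic. Varieties are
integral, and algebraic groups are smooth unless we call them group schemes. The fiber of
a vector bundle $E$ at a point $x$ is denoted by $E(x)$.

\subsection{Convex varieties}\label{ssec:convex}

\begin{definition}\label{def:convex}
A vector bundle $E$ on a smooth projective variety $X$ is {\em convex} if $f^*E$ is
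globally generated for every morphism $f\colon\PP^1\to X$. We say that $X$ is
{\em convex} if $T_X$ is.
\end{definition}

Composing $f$ with a double cover of $\PP^1$, one sees that this agrees with the usual
definition, which asks for $\HH^1(\PP^1,f^*T_X)=0$. Nef bundles are convex. Both
properties are inherited by restrictions and by direct summands.

\subsection{Torus actions}\label{ssec:torus}

We refer to \cite{BB1,BB2} and \cite[Chapter~13]{Milne} for the contents of this section.
Let $T$ be a torus, with character lattice $\Mo(T)$, acting on a smooth projective
variety $X$. The weight spaces of a $T$-module $V$ are denoted by $V_\mu$, for
$\mu\in\Mo(T)$. By Borel's theorem, every nonempty closed invariant subset of $X$
contains a fixed point.

\subsubsection{Fixed loci}\label{sssec:fixed}
Let $K\subset T$ be a closed subgroup scheme, possibly nonreduced. Since $K$ is linearly
reductive, its fixed scheme in a smooth variety is smooth, and its tangent spaces are the
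spaces of $K$-invariant tangent vectors (see \cite[Proposition~A.8.10]{CGP}). In
particular, if $F$ is a component of $X^K$, then $T_F$ is a direct summand of
${T_X}_{|F}$. Hence $F$ is convex (resp.\ has nef tangent bundle) if $X$ has this
property. When $K$ is the kernel of a character $\chi$, we have
$V^K=\bigoplus_{j\in\Z}V_{j\chi}$.

\subsubsection{Bia{\l}ynicki-Birula cells}\label{sssec:BB}
Fix a cocharacter $\lambda\colon\Gm\to T$. We call $\langle\mu,\lambda\rangle$ the
{\em degree} of a weight $\mu$, and we write $V_{[d]}$ for the part of degree $d$ of a
$T$-module $V$. We use the same notation for the restriction of an equivariant bundle to
a component of the fixed locus $X^\lambda$.

Let $Y_0,\dots,Y_s$ be the components of $X^\lambda$. The normal bundle of $Y_j$ is the
sum $N_j^+\oplus N_j^-$ of its parts of positive and negative degree. We denote by $c_j$
the rank of $N_j^-$ and by $-\eta_j$ the degree of $\det N^-_j$. Note that
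$\eta_j\geq c_j$, and that $\eta_j=1$ if and only if $N_j^-$ is a line bundle on which
$\lambda$ acts with degree $-1$. The {\em cells}
\[
Z_j:=\Big\{x\in X\;\Big|\;\lim_{t\to0}\lambda(t)x\in Y_j\Big\}
\]
are smooth, locally closed, and $T$-invariant. The limit map $Z_j\to Y_j$ is an affine
space bundle, and the normal bundle of $Z_j$ restricts to $N_j^-$ on $Y_j$. We number the
components so that
\begin{itemize}[leftmargin=25pt]
\item $U_j:=Z_0\cup\dots\cup Z_j$ is open for every $j$;
\item if a nontrivial $\lambda$-orbit has its limit at $0$ in $Y_i$ and its limit at
$\infty$ in $Y_j$, then $i<j$.
\end{itemize}
The component $Y_0$, called the {\em source}, is the only one with $c_j=0$.

For a $T$-fixed point $z\in Y_j$, the points whose limit at $\infty$ is $z$ form a
$T$-invariant affine space. Choosing eigenfunctions as coordinates, we identify it
$T$-equivariantly with its tangent space $N_j^-(z)$.

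\subsubsection{Weights in cohomology}
The next lemma is well known (\textit{cf.}~\cite{Tel,HL}). We include the proof, to show
that it does not depend on the characteristic.

\begin{lemma}\label{lem:local}
Let $U\subset U_j$ be an invariant open set containing $Z_j$, and let $E$ be an
equivariant vector bundle on $U$ whose degrees on $Y_j$ are at most $D$. Then, for every
$i$, the following hold:
\begin{enumerate}[(1)]
\item $\HH^i(Z_j,E)_{[d]}=0$ for $d>D$, and the restriction
$\HH^i(Z_j,E)_{[D]}\to\HH^i(Y_j,E_{[D]})$ is an isomorphism.
\item $\HH^i_{Z_j}(U,E)_{[d]}=0$ for $d>D-\eta_j$, and
$\HH^i_{Z_j}(U,E)_{[D-\eta_j]}\simeq\HH^{i-c_j}(Y_j,E_{[D]}\otimes\det N_j^-)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The morphism $\pi\colon Z_j\to Y_j$ is affine. The algebra $\pi_*\cO_{Z_j}$ is graded in
nonpositive degrees, and its part of negative degree is the ideal of $Y_j$. By the graded
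Nakayama lemma, $\pi_*(E_{|Z_j})$ is locally generated by homogeneous lifts of a basis of
$E_{|Y_j}$. Hence it vanishes in degree greater than $D$ and equals $E_{[D]}$ in degree
$D$. This proves (1).

Let $\cI$ be the ideal of $Z_j$ in $U$ and $N$ its normal bundle. Then
$\HH^i_{Z_j}(U,E)$ is the direct limit of the spaces $\Ext^i(\cO_U/\cI^b,E)$, and
\[
\Ext^i(\cI^b/\cI^{b+1},E)\simeq
\HH^{i-c_j}\big(Z_j,E\otimes\det N\otimes(S^bN^\vee)^\vee\big).
\]
The degrees of the last bundle on $Y_j$ are at most $D-\eta_j-b$. By (1), only the term
with $b=0$ contributes in degree at least $D-\eta_j$, and (2) follows.
\end{proof}

Applying Lemma~\ref{lem:local} to the exact sequences of the pairs $(U_j,U_{j-1})$, we
get the following.

\begin{corollary}\label{cor:top}
Let $E$ be an equivariant vector bundle on $X$ whose degrees on $X^\lambda$ are at most
$D$. Then $\HH^i(X,E)_{[d]}=0$ for $d>D$, and the restriction
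$\HH^i(X,E)_{[D]}\to\HH^i(Y_0,E_{[D]})$ is an isomorphism.
\end{corollary}

In particular, using both $\lambda$ and its inverse, we have
\begin{equation}\label{eq:O}
\HH^i(X,\cO_X)=\HH^i(X,\cO_X)_{[0]}\simeq\HH^i(Y_0,\cO_{Y_0}).
\end{equation}

\subsection{Flag varieties}\label{ssec:flag}

A {\em flag variety} is a quotient $G/P$ of a connected linear algebraic group by a
{\em smooth} parabolic subgroup; a point is allowed. Equivalently, it is a smooth
projective variety with an action of a connected linear algebraic group whose Lie algebra
generates the tangent bundle. A convex line bundle on a flag variety has nonnegative
degree on the Schubert curves, so it is given by a dominant weight. Therefore it is
globally generated, and its higher cohomology is zero by Kempf's vanishing theorem (see
\cite[Part~II, Chapter~4]{Jan}).

\begin{remark}\label{rem:aut}
Let $X$ be a smooth projective variety with $\HH^1(X,\cO_X)=0$. Its Picard scheme is
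\'etale, so the group scheme $\Aut^0(X)$ preserves the class of a very ample line bundle,
and it is linear. It may be nonreduced: The Lie algebra of $\Aut^0(X)_{\rm red}$ is in
general only a subalgebra of $\HH^0(X,T_X)$.
\end{remark}

\begin{remark}\label{rem:fixedflag}
If a torus $T$ acts on a flag variety $Y$, then the components of $Y^T$ are flag
varieties. In fact, the Lie algebra of $\Aut^0(Y)_{\rm red}$ generates $T_Y$. Taking
$T$-invariants, we see that the Lie algebra of the centralizer of $T$ generates the
tangent bundle of $Y^T$.
\end{remark}

\begin{example}\label{ex:unsep}
In characteristic $p>0$, consider the smooth hypersurface $X\subset\PP^n\times\PP^n$ of
equation
\[
x_0y_0^p+\dots+x_ny_n^p=0,
\]
with $n\geq p$. It is a Fano variety, on which ${\rm SL}_{n+1}$ acts transitively with
nonreduced stabilizers, and a maximal torus has finitely many fixed points. The kernel of
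${\rm pr}_1^*T_{\PP^n}\to\cO_X(1,p)$ is a direct summand of $T_X$, and it has degree $-p$
on a line contracted by ${\rm pr}_1$. Thus $X$ is not convex, and it is not a flag
variety. In order to prove our theorems, we must then control the Lie algebra of the
reduced automorphism group, and not only its orbits.
\end{example}

\section{Sections of convex equivariant bundles}\label{sec:sections}

The goal of this section is to show that certain weight spaces of a convex bundle are
spanned by global sections at all the fixed points, provided that this holds for the
restriction of the bundle to the source.

\begin{definition}\label{def:mugen}
Let $E$ be a $T$-equivariant vector bundle on $X$, and let $\mu\in\Mo(T)$. We say that
$E$ is {\em $\mu$-generated} if the evaluation $\HH^0(X,E)_\mu\to E(x)_\mu$ is surjective
for every $x\in X^T$.
\end{definition}

\begin{setup}\label{set:ext}
Let $X$ be a convex variety with an action of a torus $T$, and let $E$ be a convex
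$T$-equivariant vector bundle on $X$. We fix a cocharacter $\lambda$, for which we use
the notation of Section~\ref{sssec:BB}, and a character $\mu$, of degree $m$. We also fix
a section $e\in\HH^0(X,E)$, which is either zero or an eigenvector whose weight $\chi$
has degree $m+1$. We assume that
\begin{enumerate}[label=(E\arabic*),ref=E\arabic*]
\item\label{E1} $\bigoplus_{d>m}E(x)_{[d]}=k\,e(x)$ for every $x\in X^T$;
\item\label{E2} $Y_1,\dots,Y_s$ are flag varieties.
\end{enumerate}
We set $\cC:=E/\cO_Xe$. If $e(z)=0$, we denote by $d_ze\colon T_X(z)\to E(z)$ the
derivative of $e$ at $z$.
\end{setup}

\begin{remark}\label{rem:types}
Every $Y_j$ contains a $T$-fixed point, so by (\ref{E1}) the degrees of $E$ on $Y_j$ are
at most $m+1$, and $E_{[m+1]}$ has rank at most one. We then have two types of
components:
\begin{enumerate}[label=(\Alph*)]
\item $E_{[m+1]}$ is a line bundle on $Y_j$. Then $e$ is nonzero at every $T$-fixed point
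of $Y_j$. Since its zero locus is closed and invariant, $e$ has no zeros on $Y_j$, nor on
$Z_j$.
\item The degrees of $E$ on $Y_j$ are at most $m$. Then $e$ vanishes on $Z_j$, by
Lemma~\ref{lem:local}(1).
\end{enumerate}
If $e\neq0$, then the source is of type (A), by Corollary~\ref{cor:top}.
\end{remark}

\subsection{Extension across the cells}

\begin{lemma}\label{lem:cells}
In the situation of Setup~\ref{set:ext}, the map
$\HH^0(X,E)_{[m]}\to\HH^0(U_j,\cC)_{[m]}$ is surjective for every $j$.
\end{lemma}

\begin{proof}
We claim that $\HH^1_{Z_i}(U_i,\cC)_{[m]}=0$ for every $i>0$. If $e=0$, or if $Y_i$ is of
type (A), then $\cC$ is locally free around $Z_i$, with degrees at most $m$ on $Y_i$, and
the claim follows from Lemma~\ref{lem:local}(2).

Assume that $e\neq0$ and that $Y_i$ is of type (B). By the same lemma, the local
cohomology of $E$ along $Z_i$ vanishes in degree $m$. The first map in the exact sequence
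\begin{equation}\label{eq:C}
0\longrightarrow\cO_X\stackrel{e}{\longrightarrow}E\longrightarrow\cC\longrightarrow0
\end{equation}
raises degrees by $m+1$, so
$\HH^1_{Z_i}(U_i,\cC)_{[m]}\simeq\HH^2_{Z_i}(U_i,\cO_X)_{[-1]}$. This space is zero if
$\eta_i>1$, and it is isomorphic to $\HH^1(Y_i,N_i^-)$ if $\eta_i=1$. In the latter case,
$N_i^-$ is a direct summand of ${T_X}_{|Y_i}$, hence a convex line bundle on a flag
variety. Then $\HH^1(Y_i,N_i^-)=0$, and the claim is proved.

It follows that $\HH^0(X,\cC)_{[m]}\to\HH^0(U_j,\cC)_{[m]}$ is surjective. If $e\neq0$,
we conclude by means of (\ref{eq:C}), since $\HH^1(X,\cO_X)_{[-1]}=0$ by (\ref{eq:O}).
\end{proof}

\begin{corollary}\label{cor:cells}
In the situation of Setup~\ref{set:ext}, the following hold:
\begin{enumerate}[(1)]
\item The restriction $\HH^0(X,E)_{[m]}\to\HH^0(Y_0,E_{[m]})$ is surjective.
\item If\, $Y_j$ is of type {\rm(B)} and $\eta_j=1$, then for every $z\in Y_j$ and
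$v\in N_j^-(z)$, the vector $d_ze(v)$ is the value at $z$ of a global section of $E$.
\end{enumerate}
\end{corollary}

\begin{proof}
On $U_0=Z_0$, the sheaf $\cC$ is locally free. Its degrees on $Y_0$ are at most $m$, and
$\cC_{[m]}=E_{[m]}$. Then (1) follows from Lemmas~\ref{lem:cells}
and~\ref{lem:local}(1).

In (2), the cell $Z_j$ is a smooth divisor in $U_j$, along which $e$ vanishes. Hence $e$
defines a map $\cO_{U_j}(Z_j)\to E_{|U_j}$, which induces a map
$\cO_{Z_j}(Z_j)\to\cC_{|U_j}$. The latter raises degrees by $m+1$, and its fiber at $z$
is $d_ze\colon N_j^-(z)\to E(z)$. The line bundle $N_j^-$ is globally generated, being
convex, so it has a section with value $v$ at $z$. By Lemma~\ref{lem:local}(1), this
section extends to an element of $\HH^0(Z_j,\cO_{Z_j}(Z_j))_{[-1]}$. Its image in
$\HH^0(U_j,\cC)_{[m]}$ has value $d_ze(v)$ at $z$, and it comes from a global section of
$E$ by Lemma~\ref{lem:cells}.
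\end{proof}

\subsection{Propagation along invariant curves}

We may now prove the main result of this section.

\begin{proposition}\label{prop:extension}
In the situation of Setup~\ref{set:ext}, assume that the bundle $E_{[m]}$ on the source
$Y_0$ is $\mu$-generated. Then $E$ is $\mu$-generated.
\end{proposition}

\begin{proof}
For $z\in X^T$, let $V(z)\subset E(z)_\mu$ be the image of $\HH^0(X,E)_\mu$. We show that
$V(z)=E(z)_\mu$ for $z\in Y_j$ by induction on $j$. For $j=0$, this follows from our
assumption, by taking the part of weight $\mu$ in Corollary~\ref{cor:cells}(1). Let
$j>0$, and assume by contradiction that a nonzero linear form $\varphi$ on $E(z)_\mu$
vanishes on $V(z)$.

Let $v\in N_j^-(z)$ be any nonzero $T$-eigenvector. Denote its weight by $-\alpha$, and
set $a:=\langle\alpha,\lambda\rangle>0$. Considering $N_j^-(z)$ as a subvariety of $X$,
we define $f\colon\PP^1\to X$ by $f(t)=t^{-1}v$. This map is equivariant for the action
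of $T$ on $\PP^1$ via $\alpha$, for which the function $t$ has weight $-\alpha$. We have
$f(\infty)=z$, and $y:=f(0)$ is a $T$-fixed point of a component $Y_i$ with $i<j$.

Since $E$ is convex, there exists a section $\sigma\in\HH^0(\PP^1,f^*E)_\mu$ such that
$\varphi(\sigma(\infty))\neq0$. By induction, $\sigma(0)\in V(y)$. Subtracting the
pullback of an element of $\HH^0(X,E)_\mu$, which does not change
$\varphi(\sigma(\infty))$, we may assume that $\sigma(0)=0$.

Write $\sigma=t^n\tau$, with $n\geq1$ and $\tau(0)\neq0$. The vector $\tau(0)\in E(y)$
has weight $\mu+n\alpha$, of degree $m+na>m$. By (\ref{E1}), we get that
\[
e(y)\neq0,\quad n=a=1,\quad \alpha=\chi-\mu,\quad\text{and}\quad
\tau(0)=c\,e(y)\ \text{ for some }c\in k^*.
\]
The section $\tau-cf^*e$ has weight $\chi$ and vanishes at $0$. It is then zero, since
otherwise its leading coefficient would be a vector of $E(y)$ of degree greater than
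$m+1$. Therefore $\sigma=c\,t\,f^*e$. Since $\sigma$ is regular at $\infty$, it follows
that $e(z)=0$ and $\sigma(\infty)=c\,d_ze(v)$.

Summing up, $Y_j$ is of type (B), and every nonzero eigenvector $v\in N_j^-(z)$ has
weight $\mu-\chi$ and satisfies $\varphi(d_ze(v))\neq0$. By the first property, all the
vectors of $N_j^-(z)$ are eigenvectors. By the second, the linear form
$\varphi\circ d_ze$ is injective on $N_j^-(z)$. Thus $N_j^-(z)$ is a line of degree $-1$,
that is, $\eta_j=1$. By Corollary~\ref{cor:cells}(2), $d_ze(v)$ is the value at $z$ of a
global section, hence also of its component of weight $\mu$. Then $d_ze(v)\in V(z)$, a
contradiction.
\end{proof}

\section{The automorphism group of a convex variety}\label{sec:aut}

This section is devoted to the proof of Theorem~\ref{thm:main2}, by induction on
$\dim X$. Let us start with some reductions.

Applying (\ref{eq:O}) to a general cocharacter, we see that $\HH^1(X,\cO_X)=0$. Then
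$G:=\Aut^0(X)_{\rm red}$ is a linear algebraic group, by Remark~\ref{rem:aut}. The
assumption of the theorem says that the fixed-point components are flag varieties on
which $T_X$ restricts to a globally generated bundle. By Remark~\ref{rem:fixedflag}, this
remains true if we replace the torus by a maximal torus of $G$ containing its image.
Moreover, by Section~\ref{sssec:fixed}, the assumptions are inherited by the components
of the fixed locus of any subtorus. Since there is nothing to prove for a trivial action,
we may work in the following setting.

\begin{setup}\label{set:main}
Let $X$ be a convex variety such that $G=\Aut^0(X)_{\rm red}$ is linear, and let
$T\neq\{1\}$ be a maximal torus of $G$. We assume that
\begin{enumerate}[label=(S\arabic*),ref=S\arabic*]
\item\label{S1} the restriction of $T_X$ to $X^T$ is globally generated;
\item\label{S2} for every subtorus $S\subset T$, every component of $X^S$ different from
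$X$ is a flag variety.
\end{enumerate}
\end{setup}

\begin{notation}\label{not:roots}
We denote by $R$ the unipotent radical of $G$, and by
$\fr\subset\fg\subset\HH^0(X,T_X)$ the Lie algebras of $R$ and $G$. We identify $T$ with
a maximal torus of the reductive group $G/R$, and we denote by $\Delta\subset\Mo(T)$ its
root system. Thus, for $\chi\neq0$, the space $\fg_\chi/\fr_\chi$ is a line if
$\chi\in\Delta$, and it is zero otherwise. We fix a scalar product on $\Mo(T)\otimes\Q$
that is invariant under the Weyl group, so that the coroot of $\chi\in\Delta$ satisfies
$\langle\psi,\chi^\vee\rangle=2(\psi,\chi)/|\chi|^2$. Finally, $\Phi$ will be the finite
set of nonzero weights of the spaces $T_X(x)$, for $x\in X^T$.
\end{notation}

\begin{definition}\label{def:good}
A nonzero character $\mu$ is {\em good} if the evaluation $\fg_\mu\to T_X(x)_\mu$ is
surjective for every $x\in X^T$.
\end{definition}

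A nonzero character that does not belong to $\Phi$ is obviously good. We will show that
the elements of $\Phi$ are good as well.

\subsection{Integration of vector fields}

Our first lemma takes care of the possible nonreducedness of $\Aut^0(X)$.

\begin{lemma}\label{lem:integrate}
Let $\mu$ be a character such that $\HH^1(X,T_X)_{j\mu}=0$ for every $j\geq2$. Then
$\fg_\mu=\HH^0(X,T_X)_\mu$.
\end{lemma}

\begin{proof}
Let $\xi\in\HH^0(X,T_X)_\mu$, and let $T$ act on $A_j:=k[u]/(u^j)$ so that $u$ has weight
$-\mu$. Then $g_2:=1+u\xi$ is a $T$-equivariant $A_2$-automorphism of
$X\times\Spec A_2$. Assume that it has been lifted to an equivariant automorphism $g_j$
over $A_j$, with $j\geq2$.

Since $X$ is smooth, the local liftings of $g_j$ to $A_{j+1}$ form a $T$-equivariant
torsor under $T_X\otimes ku^j$. Its class is $T$-invariant, so it belongs to
$\HH^1(X,T_X)_{j\mu}\otimes ku^j=0$. Hence the global liftings form a nonempty affine
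space, on which $T$ acts by affine transformations. As $T$ is linearly reductive, this
action has a fixed point $g_{j+1}$.

In this way, we obtain a morphism $\Spec k[[u]]\to\Aut^0(X)$ with tangent vector $\xi$.
Since $k[[u]]$ is reduced, it factors through $G$.
\end{proof}

\subsection{Good weights are roots}

\begin{lemma}\label{lem:rankone}
Let $\chi\neq0$ be a character such that $j\chi$ is good for every integer $j\neq0$, and
let $K$ be its scheme-theoretic kernel. Then $(R^K)^0$ preserves every component of
$X^T$.
\end{lemma}

\begin{proof}
The group $H:=(G^K)^0$ is smooth, with Lie algebra $\bigoplus_j\fg_{j\chi}$. It contains
$T$, and $(R^K)^0$ is a smooth unipotent normal subgroup of it. The roots of the
reductive quotient of $H$ are proportional to $\chi$. Hence the Weyl group of $H$ has
order at most two, and its Borel subgroups have codimension at most one.

Let $F$ be a component of $X^K$; it is preserved by $H$. We must show that $(R^K)^0$
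preserves the components of $F^T$, so we may assume that $F^T\neq F$. Then $F^T$ has at
least two components.

Let $Y$ be one of them. By assumption, $\Lie H$ generates the normal bundle of $Y$ in
$F$. Thus the action map $H\times Y\to F$ is smooth, and $HY$ is open in $F$. It follows
that any two components of $F^T$ contain points $y$ and $hy$ of the same orbit. The
maximal tori $T$ and $h^{-1}Th$ of the reduced stabilizer of $y$ are conjugate in it, so
we may choose $h$ in the normalizer of $T$. The centralizer of $T$ is connected, so it
preserves each component. We conclude that $F^T$ has exactly two components $Y,Y'$,
exchanged by the Weyl group of $H$.

A closed $H$-orbit in $F$ contains a point fixed by a Borel subgroup containing $T$. It
has dimension at most one, and its tangent space at that point contains the normal space
of $F^T$ in $F$. Therefore one of $Y,Y'$ is a divisor in $F$, and then so is the other.

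Let $N,N'$ be their normal bundles in $F$. The torus $T$ acts on $F$ through a faithful
action of $\Gm$, and by the Bia{\l}ynicki-Birula theorem, $F\setminus Y'$ and
$F\setminus Y$ are the total spaces of $N$ and $N'$. Their intersection is a $\Gm$-torsor
over both $Y$ and $Y'$. This identifies $Y'$ with $Y$, the bundle $N'$ with $N^\vee$, and
$F$ with $\PP(N\oplus\cO_Y)$. Both $N$ and $N'$ are globally generated, so they are
trivial. Hence $F\simeq Y\times\PP^1$, with $F^T=Y\times\{0,\infty\}$.

By Blanchard's lemma (see \cite[Proposition~4.2.1]{BSU}), the action of $H$ descends to
$\PP^1$. The image of $H$ in $\PGL_2$ is connected, and it contains the diagonal torus
and an element exchanging $0$ and $\infty$. It is then the whole of $\PGL_2$, so the
image of $(R^K)^0$ is trivial. This completes the proof.
\end{proof}

\begin{corollary}\label{cor:root}
Let $\chi$ be as in Lemma~\ref{lem:rankone}. Then there exists an element
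$e_\chi\in\fg_\chi$ such that
\[
T_X(x)_\chi=k\,e_\chi(x)\quad\text{for every }x\in X^T.
\]
Moreover, if $\chi\in\Phi$, then $\chi\in\Delta$.
\end{corollary}

\begin{proof}
We have $\fr_\chi\subset\Lie (R^K)^0$, so the elements of $\fr_\chi$ are tangent to
$X^T$. Having nonzero weight, they vanish on $X^T$. Since $\chi$ is good, $T_X(x)_\chi$
is a quotient of $\fg_\chi/\fr_\chi$, and we may take as $e_\chi$ any element whose class
spans this space.
\end{proof}

\subsection{Induction on the length of the weights}

The following elementary lemma provides the cocharacters to which we will apply
Proposition~\ref{prop:extension}.

\begin{lemma}\label{lem:choice}
Let $\mu\in\Phi$, and assume that every $\psi\in\Phi$ with $|\psi|>|\mu|$ is a root.
Given a proper subtorus $S\subsetneq T$, set
\[
A:=\{\psi\in\Phi\cup\Delta\cup\{0\}\mid\psi_{|S}=\mu_{|S}\}.
\]
Then there exists a cocharacter $\lambda$ of\, $T$, whose image is not contained in $S$,
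satisfying one of the following conditions:
\begin{enumerate}[(a)]
\item Every element of $A$ has degree at most $\langle\mu,\lambda\rangle$.
\item Exactly one element $\chi\in A$ has degree greater than
$\langle\mu,\lambda\rangle$. Its degree is $\langle\mu,\lambda\rangle+1$, and
$|\chi|>|\mu|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A'\subset A$ be the set of elements $\chi$ such that $|\chi|>|\mu|$ and
$(\chi,\mu)>0$. If $A'$ is empty, then $(\psi,\mu)<(\mu,\mu)$ for every
$\psi\in A\setminus\{\mu\}$. Hence (a) holds for all the cocharacters in a nonempty open
cone, and we may choose one whose image is not contained in $S$.

Otherwise, let $\chi\in A'$ be an element of maximal length. It is a root, and we set
$\lambda:=\chi^\vee$. The integer $\langle\mu,\lambda\rangle=2(\mu,\chi)/|\chi|^2$ lies
strictly between $0$ and $2$, so it is equal to $1$. Since
$\langle\chi,\lambda\rangle=2$ and $\chi_{|S}=\mu_{|S}$, the image of $\lambda$ is not
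contained in $S$.

We are left with excluding the existence of an element $\psi\in A\setminus\{\chi\}$ with
$\langle\psi,\lambda\rangle\geq2$. Such an element satisfies $(\psi,\chi)\geq|\chi|^2$,
hence $|\psi|>|\chi|$. It is then a root, so $\langle\psi,\lambda\rangle$ is equal to $2$
or $3$. Moreover, $(\psi,\mu)\leq0$ by the choice of $\chi$.

If $\langle\psi,\lambda\rangle=2$, then $\psi':=2\chi-\psi$ is the opposite of the
reflection of $\psi$ with respect to $\chi$, so it is a root of length $|\psi|$. It
restricts to $\mu_{|S}$ on $S$, and $(\psi',\mu)>0$. Thus $\psi'\in A'$, against the
maximality of $|\chi|$.

If $\langle\psi,\lambda\rangle=3$, then $\chi$ is a short root in a component of $\Delta$
of type ${\rm G}_2$. The orthogonal projection of $\mu$ onto the span of this component
is a nonzero element of the weight lattice of ${\rm G}_2$, whose shortest nonzero vectors
are the short roots. We get $|\mu|\geq|\chi|$, a contradiction.
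\end{proof}

\begin{proposition}\label{prop:good}
Let $X$ be as in Setup~\ref{set:main}. Then every nonzero character of\, $T$ is good.
\end{proposition}

\begin{proof}
Assume the contrary, and let $\mu\in\Phi$ have maximal length among the characters that
are not good. Then Corollary~\ref{cor:root} applies to every character $\chi$ with
$|\chi|>|\mu|$. In particular, $\mu$ satisfies the hypothesis of Lemma~\ref{lem:choice}.
We will get a contradiction by showing that $\fg_\mu=\HH^0(X,T_X)_\mu$ and that $T_X$ is
$\mu$-generated.

\smallskip
{\em Step 1: $\fg_\mu=\HH^0(X,T_X)_\mu$.}
Fix $j\geq2$, and suppose that $\psi\in\Phi$ satisfies $(\psi,\mu)\geq j|\mu|^2$. Then
$|\psi|\geq j|\mu|$, so $\psi$ is a root, and $\langle\mu,\psi^\vee\rangle\geq1$. This
gives
\[
|\psi|^2\leq2(\psi,\mu)\leq2|\psi|\,|\mu|.
\]
It follows that $j=2$ and $\psi=2\mu$. In other words, $(\psi,\mu)<(j\mu,\mu)$ for every
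$\psi\in\Phi\cup\{0\}$ different from $j\mu$.

We may then choose a cocharacter $\lambda$ with $X^\lambda=X^T$ for which all these
weights $\psi$ have degree smaller than $D:=\langle j\mu,\lambda\rangle$. By
Corollary~\ref{cor:top},
\[
\HH^1(X,T_X)_{j\mu}\subset\HH^1(X,T_X)_{[D]}\simeq\HH^1\big(Y_0,(T_X)_{[D]}\big).
\]
The bundle $(T_X)_{[D]}$ is the summand of weight $j\mu$ of ${T_X}_{|Y_0}$. It is
generated by the section $e_{j\mu}$, so it is either zero or $\cO_{Y_0}$. Since $Y_0$ is
a flag variety, the last space vanishes, and we conclude by Lemma~\ref{lem:integrate}.

\smallskip
{\em Step 2: $T_X$ is $\mu$-generated.}
Given a subtorus $S\subset T$ and a component $Y$ of $X^S$, let $E_{S,Y}$ be the direct
summand of ${T_X}_{|Y}$ on which $S$ acts via $\mu_{|S}$. It is a convex $T$-equivariant
bundle on the convex variety $Y$. We show, by descending induction on $\dim S$, that
$E_{S,Y}$ is $\mu$-generated; the case $S=\{1\}$ is our assertion. For $S=T$, this
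follows from (\ref{S1}).

Let $S\neq T$, and let $A$ and $\lambda$ be as in Lemma~\ref{lem:choice}. The weights of
$E_{S,Y}$ at the points of $Y^T$ belong to $A$. In case (a), we set $e:=0$. In case (b),
we let $e$ be the restriction of $e_\chi$ to $Y$, which is a section of $E_{S,Y}$ because
$\chi_{|S}=\mu_{|S}$. In both cases, condition (\ref{E1}) holds for the bundle $E_{S,Y}$
on $Y$.

Let $S'$ be the torus generated by $S$ and the image of $\lambda$. The components of
$Y^\lambda$ are components of $X^{S'}$, so condition (\ref{E2}) follows from (\ref{S2}).
Finally, if $Y'$ is the source of $\lambda$ on $Y$, then the part of degree
$\langle\mu,\lambda\rangle$ of the restriction of $E_{S,Y}$ to $Y'$ is $E_{S',Y'}$. This
bundle is $\mu$-generated, since $\dim S'>\dim S$. By Proposition~\ref{prop:extension},
so is $E_{S,Y}$.
\end{proof}

\subsection{Homogeneity}

If $X^T$ is finite, Theorem~\ref{thm:main2} follows at once from
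Proposition~\ref{prop:good}: A closed $G$-orbit contains a $T$-fixed point $x$, and the
differential $\fg\to T_X(x)$ of the orbit map is surjective. In general, we argue as
follows.

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Choose a cocharacter $\lambda$ for which no element of $\Phi\cup\Delta$ has degree zero.
Its source $Y$ is a component of $X^T$. Let $N$ be the normal bundle of $Y$, and let
$Q\subset G$ be the reduced stabilizer of $Y$.

By Proposition~\ref{prop:good}, Lemma~\ref{lem:rankone} applies to every $\chi\neq0$. The
subgroups $(R^{\ker\chi})^0$ generate $R$, because their Lie algebras span $\fr$. Hence
$R\subset Q$. Consider now the subgroup $P\subset G$ of elements $g$ such that
$\lambda(t)g\lambda(t)^{-1}$ has a limit $g_\infty$ at $\infty$. It is smooth, with Lie
algebra $\bigoplus_{d\leq0}\fg_{[d]}$ (see \cite[Proposition~2.1.8]{CGP}). For $y\in Y$,
the limit at $\infty$ of $\lambda(t)gy$ is $g_\infty y$, which belongs to $Y$ since the
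centralizer of $\lambda$ is connected. As $Y$ is the source, we get $gy\in Y$. Thus $Q$
contains the Borel subgroup $RP$, and it is parabolic.

The weights of $\fg/\Lie Q$ are roots of positive degree, with multiplicity one. We claim
that each of them is a weight of $N$. In fact, let $\chi$ be a root of positive degree
that is not a weight of $N$. Since $\Phi\subset\Delta$ by Corollary~\ref{cor:root}, no
multiple of $\chi$ is a weight of $N$. Then $Y$ is a component of $X^{\ker\chi}$, so it
is preserved by $(G^{\ker\chi})^0$, and $\fg_\chi\subset\Lie Q$. This proves the claim,
and it follows that $\dim G/Q\leq\rk N$.

On the other hand, $\fg$ generates $N$, so the action map $G\times Y\to X$ is smooth.
Therefore the proper equivariant morphism
\[
\rho\colon G\times^QY\longrightarrow X
\]
is smooth, hence \'etale by the above inequality. Its fiber over a point $y\in Y$
consists of $T$-fixed points at which all the tangent weights have nonnegative degree.
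These points lie in the source of $G\times^QY$, which is the fiber $Y$ over the base
point of $G/Q$. Thus $\rho^{-1}(y)$ is a single point, and $\rho$ is an isomorphism.

The maximal torus $T$ of $Q$ acts trivially on $Y$, so $Q$ acts on $Y$ through a
connected unipotent group. Such a group is an iterated central extension of additive
groups. Since $\HH^1(G/Q,\cO_{G/Q})=0$, all its torsors over $G/Q$ are trivial. We
conclude that $X\simeq G/Q\times Y$, which is a flag variety.
\end{proof}

\section{Varieties with nef tangent bundle}\label{sec:nef}

\subsection{Actions with finitely many fixed points}\label{ssec:finite}

\begin{proof}[Proof of Theorem~\ref{thm:main1}]
Since $X^T$ is finite, every irreducible invariant curve is the closure of an orbit,
hence rational. The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ are then
clear, and $(3)\Rightarrow(1)$ is a particular case of Theorem~\ref{thm:main2}.

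Let us prove that (4) implies (2). Consider the Grothendieck projectivization $\PP(T_X)$.
By Borel's theorem applied to its Hilbert scheme, every curve in $\PP(T_X)$ is
numerically equivalent to an effective $T$-invariant cycle. A component of this cycle is
either contained in a fiber of $\PP(T_X)\to X$, or it dominates an invariant curve in
$X$, on which $T_X$ is nef by (4). In both cases, the tautological line bundle has
nonnegative degree on it. Hence $T_X$ is nef.
\end{proof}

\begin{corollary}\label{cor:spherical}
Let $X$ be a convex variety on which a connected reductive group acts with finitely many
orbits. Then $X$ is a flag variety. In particular, every smooth projective spherical
variety with nef tangent bundle is a flag variety.
\end{corollary}

\begin{proof}
Let $T$ be a maximal torus of the group. As in the proof of Lemma~\ref{lem:rankone}, the
$T$-fixed points lying in a given orbit are conjugate under the normalizer of $T$, which
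is a finite extension of $T$. Hence $X^T$ is finite, and Theorem~\ref{thm:main1} applies.
Spherical varieties have finitely many orbits in every characteristic (see \cite{Knop}).
\end{proof}

\subsection{Actions of small complexity}\label{ssec:complexity}

From now on, $k$ has positive characteristic. We will use the following result of
Kanemitsu and Watanabe.

\begin{theorem}[\textit{cf.}~\cite{KW}]\label{thm:KW}
Let $F$ be a smooth projective variety over $k$ with nef tangent bundle. Then there
exists a smooth surjective morphism $F\to B$ onto a smooth projective variety with
numerically flat tangent bundle, whose fibers are Fano varieties or points.
\end{theorem}

\begin{remark}\label{rem:KW}
The variety $B$ contains no rational curves: The normalization of such a curve would give
a nonzero map from $T_{\PP^1}$ to a trivial bundle. Consequently, every rational map from
a smooth variety to $B$ is a morphism (see \cite[Theorem~VI.1.9]{Kol}). We also recall
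that Fano varieties are rationally chain connected (see \cite[Theorem~V.2.13]{Kol}).
Hence $B$ is a point as soon as it is dominated by a smooth Fano variety via a rational
map.
\end{remark}

\begin{theorem}\label{thm:complexity}
Let $X$ be a smooth Fano variety over $k$ with nef tangent bundle, endowed with a
faithful action of a torus $T$ of complexity $c$. If the Campana--Peternell conjecture
holds over $k$ in dimension at most $c+1$, then $X$ is a flag variety.
\end{theorem}

\begin{proof}
We may assume that $T\neq\{1\}$, and we check the hypotheses of
Theorem~\ref{thm:main2}. Since the action is faithful, the tangent weights at any fixed
point span $\Mo(T)\otimes\Q$. Hence, for every $\mu\neq0$, every component $F$ of
$X^{\ker\mu}$ has dimension at most $c+1$. Moreover, $T_F$ is nef.

We claim that if some component $Y$ of $F^T$ is a flag variety, then so is $F$. Let
$F\to B$ be the morphism of Theorem~\ref{thm:KW}. It contracts all the rational curves,
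so it is $T$-invariant. Taking the part of weight zero of its differential, we see that
$Y\to B$ is smooth, hence surjective. By Remark~\ref{rem:KW}, $B$ is a point. Thus $F$ is
Fano or a point, and it is a flag variety by our assumption.

Let $\lambda$ be a cocharacter such that $X^\lambda=X^T$. We show, by induction on $j$,
that the components $Y_j$ are flag varieties. The source $Y_0$ has nef tangent bundle and
dimension at most $c$, and it is dominated by the open cell $Z_0\subset X$. By
Remark~\ref{rem:KW}, it is Fano or a point, hence a flag variety. For $j>0$, take a
weight $\mu$ of $N_j^-$, and let $F$ be the component of $X^{\ker\mu}$ containing $Y_j$.
It contains a nontrivial $\lambda$-orbit whose limit at $\infty$ lies in $Y_j$, so it
contains a component $Y_i$ with $i<j$. By the claim, $F$ is a flag variety, and so is
$Y_j$ by Remark~\ref{rem:fixedflag}.

The claim now applies to every component $F$ of every $X^{\ker\mu}$, with $\mu\neq0$. For
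$Y_j\subset F$, the part of weight $\mu$ of the normal bundle of $Y_j$ in $X$ is a direct
summand of ${T_F}_{|Y_j}$, so it is globally generated. This concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main3}]
The conjecture holds in dimension at most three by \cite{Wat}, so (1) is the case
$c\leq2$ of Theorem~\ref{thm:complexity}. In (2), we have $c+1=\dim X-1$, and the same
theorem applies.
\end{proof}

\begin{remark}\label{rem:rankone}
For a faithful action of $\Gm$ and $\mu=\pm1$, we have $X^{\ker\mu}=X$. The induction on
the dimension then gives no information on the parts of weight $\pm1$ of the normal
bundles of the fixed-point components. This is the reason why our arguments do not cover
tori of rank one with arbitrary fixed locus.
\end{remark}

\end{document}
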